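\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Large deviations in particle systems\\ with topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particle systems in which every removal hits the extreme particle. These are the random walks with current reservoirs of Carinci, De Masi, Giardin\`a and Presutti, and $N$ branching Brownian particles in $\R^d$ with selection, a class which contains the $N$-BBM and the Brownian bees. Their hydrodynamic limits are free boundary problems.

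We prove dynamical large deviation principles for the density. The rate function is the action of macroscopic fluctuation theory, minimized under the constraint that mass leaves only through the edge. The lower bound holds at every path of finite action, with no regularity assumption on the density or on the free boundary. As an application we compute, in every dimension, the probability that a swarm of Brownian bees stays confined in a small ball for a long time, and confirm a prediction of Meerson and Sasorov.
\end{abstract}

\section{Introduction and model definition}

The starting point of this paper is the work \cite{CDGP} of Carinci, De Masi, Giardin\`a and Presutti. They showed that always removing the rightmost particle of a system of random walks produces a free boundary problem on the diffusive scale. Here we determine the probability of observing any other macroscopic evolution, for their model and for its branching analogues in any dimension.

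The \emph{reservoir model} of \cite{CDGP} is the Markov process $\xi_t\in\mathbb N^{\{0,\dots,N\}}$ with generator
\begin{equation}\label{gen}
\frac12\sum_{|x-y|=1}\xi(x)\big[f(\xi^{x,y})-f(\xi)\big]
+\frac jN\big[f(\xi+\one_0)-f(\xi)\big]
+\frac jN\big[f(\xi-\one_{R(\xi)})-f(\xi)\big].
\end{equation}
Here $j>0$, $\xi^{x,y}$ results from moving a particle from $x$ to $y$, and $R(\xi)$ is the rightmost occupied site. The last term is absent if $\xi=0$. We observe the density
\[
\pi^N_t=\frac1N\sum_x\xi_{N^2t}(x)\,\delta_{x/N}.
\]

The \emph{selection model} consists of $N$ independent standard Brownian particles in $\R^d$. Each gives birth at rate $1$ to a particle at its own position. At every birth, the particle with the largest value of a given function $V$ is removed, ties being broken by any fixed rule. We write $\mu^N_t$ for the empirical probability measure of the positions. The choice $d=1$, $V(x)=-x$ is the $N$-BBM \cite{BDMM,Ma}, and $V(x)=|x|$ gives the Brownian bees \cite{BBNP}.

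The following points describe the background and the difficulties.

\begin{itemize}
\item The typical behaviour of these systems has been studied extensively, see \cite{CDGP,book,DFPS,BBP,BBNP,Atar}. For diffusive systems with local or mean field interactions, the next step is a large deviation principle \cite{DG,KOV}, which is the basis of macroscopic fluctuation theory \cite{MFT}. Reactions are treated in \cite{JLV,BL} and mean field killing in \cite{BFW}. We know of no such principle for the density when the removal is topological.

\item Physicists have applied the fluctuation theory to the Brownian bees at a formal level \cite{MS,SVS}. In particular Meerson and Sasorov \cite{MS} computed the probability of a persistent deviation of the radius of the swarm. They assumed that the optimal history is stationary and spherically symmetric.

\item The condition that mass leaves through the edge is not convex in the density, and mollification destroys it. Thus the usual route to the lower bound, through smooth approximating profiles, is not available. The edge of a path of finite action may be discontinuous, and even infinite at some times.

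\item The mass transport inequalities of \cite{CDGP} are one dimensional. They apply to the typical behaviour of the bees because of radial symmetry, but a large deviation need not be symmetric.

\item The branching rate vanishes with the density. A colony can grow out of zero mass at finite cost, so the controlled equation is not stable. See \cite{AAPR} for the difficulties that vanishing rates cause already in finite dimension.
\end{itemize}

\section{Main results}\label{s2}

We write $\mu(u)=\int u\,d\mu$ and $\|\mu\|$ for the total mass of $|\mu|$. An absolutely continuous measure and its density are denoted by the same letter. We set
\[
\Psi(z)=z\log z-z+1 .
\]
Measures carry the weak topology. Paths on $[0,T]$ carry the Skorokhod topology, in which convergence to a continuous path is uniform. Initial configurations are deterministic.

\subsection*{\em Large deviations for the selection model.}

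\begin{definition}[Assumptions on $V$]\label{dV}
The function $V:\R^d\to\R$ is continuous, and
\begin{itemize}
\item[(V1)] for every $x$ the set $\{V>V(x)\}$ has positive upper Lebesgue density at $x$;
\item[(V2)] the sets $\{V<c\}$ are connected.
\end{itemize}
\end{definition}

By (V1) and the Lebesgue density theorem, the level sets of $V$ are null. Every convex function with null level sets satisfies both assumptions, for instance any norm and any nonzero linear function.

\begin{definition}[Controls and rate function]\label{dI}
Let $\rho=(\rho_t)_{t\le T}$ be a continuous path of probability measures on $\R^d$. Its \emph{edge} is the lower semicontinuous function
\[
R_t=\sup\{V(x):x\in{\rm supp}\,\rho_t\}\in(-\infty,\infty].
\]
A \emph{control} for $\rho$ consists of a vector field $h$, a function $\vp\ge0$ and a finite measure $\nu$ on $[0,T]\times\R^d$, with finite cost
\begin{equation}\label{cost}
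\int_0^T\rho_t\Big(\frac12|h|^2+\Psi(\vp)\Big)dt ,
\end{equation}
such that
\begin{align}
&\partial_t\rho=\tfrac12\Delta\rho-{\rm div}(h\rho)+\vp\rho-\nu, \label{eq}\\
&\nu\{(t,x):V(x)<R_t\}=0. \label{edge}
\end{align}
Equation \eqref{eq} means that for all $u\in C_c^\infty([0,T]\times\R^d)$
\[
\rho_T(u_T)-\rho_0(u_0)=\int_0^T\rho_t\big(\partial_tu+\tfrac12\Delta u+h\cdot\nabla u+\vp u\big)dt-\nu(u).
\]
We let $I(\rho)$ be the infimum of \eqref{cost} over all controls. We set $I(\rho)=\infty$ if there is no control, if $\rho$ is discontinuous, or if $\rho_0$ differs from the given initial measure $\rho_{\rm init}$.
\end{definition}

Testing \eqref{eq} with functions of $t$ alone, after a cutoff in space, shows that the time marginal of $\nu$ is $\lambda(t)dt$, where $\lambda(t)=\rho_t(\vp)$. Condition \eqref{edge} is the complementarity condition of Atar \cite{Atar}. For $h=0$ and $\vp=1$ we recover his weak form of the hydrodynamic equation.

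\begin{theorem}[Large deviations with selection]\label{T1}
Let $d\ge1$ and let $V$ be as in Definition \ref{dV}. Suppose that $\mu^N_0\to\rho_{\rm init}$, an arbitrary probability measure. Then $I$ is lower semicontinuous, and for all open sets $\cO$ and compact sets $\mathcal C$ of paths
\[
\liminf_{N\to\infty}\frac1N\log P[\mu^N\in\cO]\ge-\inf_{\cO}I,\qquad
\limsup_{N\to\infty}\frac1N\log P[\mu^N\in\mathcal C]\le-\inf_{\mathcal C}I .
\]
If $V(x)\to\infty$ as $|x|\to\infty$, then $I$ has compact level sets and the upper bound holds for all closed sets.
\end{theorem}

\subsection*{\em Large deviations for the reservoir model.}

\begin{definition}[Rate function with current reservoirs]\label{dres}
Let $\rho$ be a continuous path of finite measures on $[0,1]$ starting from $\rho_{\rm init}$. Put $R_t=\max{\rm supp}\,\rho_t$, with $R_t=0$ if $\rho_t=0$. A control consists of a drift $h$, rates $\alpha(t),\beta(t)\ge0$, and measures $\nu_t$ of mass $\beta(t)$ carried by $[R_t,1]$, such that
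\begin{equation}\label{eqres}
\rho_T(u_T)-\rho_0(u_0)=\int_0^T\Big[\rho_t\big(\partial_tu+\tfrac12u''+hu'\big)+\alpha(t)u(t,0)-\nu_t(u)\Big]dt
\end{equation}
for all smooth $u$ with $u'(t,0)=u'(t,1)=0$. We set
\[
I_{\rm res}(\rho)=\inf\int_0^T\Big[\frac12\rho_t(h^2)+j\Psi\Big(\frac\alpha j\Big)+j\Psi\Big(\frac\beta j\Big)\Big]dt ,
\]
the infimum being over all controls. On all other paths $I_{\rm res}=\infty$.
\end{definition}

\begin{theorem}[Large deviations with current reservoirs]\label{T2}
Suppose that $\pi^N_0\to\rho_{\rm init}$, an arbitrary finite measure. Then $\pi^N$ satisfies the large deviation principle with speed $N$ and rate function $I_{\rm res}$, which has compact level sets.
\end{theorem}

The theorem includes paths whose edge reaches the wall at $1$, and paths whose mass vanishes at some times.

\subsection*{\em Persistent fluctuations of the swarm.}

Let $V(x)=|x|$, and let $r^N_t$ be the largest distance of a particle from the origin. Let $B_\ell$ be the closed ball of radius $\ell$. Denote by $\ell_0$ the radius for which the principal Dirichlet eigenvalue of $-\frac12\Delta$ equals $1$. This is the radius of the stationary swarm \cite{BBNP}. Define
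\begin{equation}\label{Lambda}
\cH p=\tfrac12\Delta p+\tfrac12|\nabla p|^2+e^p-1,\qquad
\Lambda(\ell)=\sup_{p}\ \min_{B_\ell}\,(-\cH p),
\end{equation}
the supremum being over all $p\in C_c^\infty(\R^d)$ that vanish on $\partial B_\ell$.

\begin{theorem}[Persistent fluctuations]\label{T3}
Let $d\ge1$ and $\sup_N\mu_0^N(|x|^2)<\infty$. The function $\Lambda$ is finite and vanishes only at $\ell_0$. For $0<\ell<\ell_0$,
\begin{equation}\label{conf}
\lim_{T\to\infty}\lim_{N\to\infty}\frac1{NT}\log P\big[r^N_t\le\ell\ \text{ for all }t\in[1,T]\big]=-\Lambda(\ell).
\end{equation}
For every $\ell>0$,
\begin{equation}\label{pin}
\lim_{\gamma\to0}\lim_{T\to\infty}\lim_{N\to\infty}\frac1{NT}\log P\big[|r^N_t-\ell|\le\gamma\ \text{ for all }t\in[1,T]\big]=-\Lambda(\ell).
\end{equation}
Each inner limit may be read as a lower or as an upper limit.
\end{theorem}

Up to a factor $\sqrt2$ in the unit of length, the rate in \cite{MS} is the number $\Lambda'$ for which the system
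\begin{equation}\label{MSeq}
\cH p=-\Lambda',\qquad \tfrac12\Delta q-{\rm div}(q\nabla p)+e^pq=0\quad\text{in }B_\ell,\qquad p=q=0\ \text{ on }\partial B_\ell
\end{equation}
has a solution with $q$ a probability density. We shall see that every smooth solution has $\Lambda'=\Lambda(\ell)$. Thus \eqref{conf} is the prediction of \cite{MS} for $\ell<\ell_0$, obtained without assuming stationarity or symmetry.

For $\ell>\ell_0$ the same rate is predicted in \cite{MS} for the event that $r^N_t\ge\ell$ at all times. From \eqref{pin} we get only the lower bound for that probability, and we leave the upper bound open. We also do not treat the large deviations of the stationary measure.

\subsection*{\em Strategy of proof.}

The upper bounds follow from exponential martingales, because \eqref{edge} is a closed condition. The main work is the lower bound in Theorem \ref{T1}. We never smooth the edge. Instead we keep it fixed and approximate in the space of measures on trajectories. There are four steps.

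First, every control is realized by a measure on trajectories, each of which is killed when it first touches the edge. The construction adapts the superposition principle \cite{Fi,Tr} to births and to a singular sink.

Second, the density is Lipschitz in total variation as a function of this measure, however irregular the edge may be. The proof adapts the argument of Loynes \cite{Lo} for the uniqueness of Root's barrier. A discrete time relative of the estimate is the $L^1$ contraction of the cut and paste operator in \cite[Section 7]{CDGP}.

Third, we discard the births which occur at a very high rate and replace them by a small reserve of particles that never reach the edge. Thinning the population might increase the cost of the remaining births, since there are fewer parents. An exponential martingale running backward in time shows that this increase is negligible.

Fourth, once the rates are bounded, a change of measure makes the particle system follow the prescribed path.

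In the reservoir model (V1) fails at the wall. There we use a drift which depends on the rank of a particle, as in the study of rank based diffusions \cite{DSVZ}, and an $L^1$ estimate for the tail function of \cite{CDGP}.

\subsection*{\em Sections content.}

Section \ref{s3} contains the upper bound. The first step above is carried out in Section \ref{s4}, and the second and third in Section \ref{s5}. In Section \ref{s6} we complete the proof of Theorem \ref{T1}. Theorem \ref{T3} is proved in Section \ref{s7} and Theorem \ref{T2} in Section \ref{s8}.

\section{The upper bound}\label{s3}

Let $b^N$ and $\nu^N$ be $N^{-1}$ times the counting measures, on $[0,T]\times\R^d$, of the births and of the removals. Their common time marginal is $N^{-1}$ times a Poisson process of rate $N$. For $u\in C_c^\infty$ and $\psi\in C_c$ on $[0,T]\times\R^d$ define
\begin{align}
J_{u,\psi}(\rho,b,\nu)={}&\rho_T(u_T)-\rho_0(u_0)-\int_0^T\rho_t\big(\partial_tu+\tfrac12\Delta u+\tfrac12|\nabla u|^2\big)dt-b(u)+\nu(u)\nonumber\\
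&+b(\psi)-\int_0^T\rho_t(e^\psi-1)\,dt . \label{J}
\end{align}
At $(\mu^N,b^N,\nu^N)$, $N$ times the first line is the logarithm of an exponential martingale of the Brownian motions. Likewise, $N$ times the second line is the logarithm of an exponential martingale of the births. One is continuous and the other has finite variation, so their product is a positive local martingale. Hence
\begin{equation}\label{mart}
E\exp\{NJ_{u,\psi}(\mu^N,b^N,\nu^N)\}\le1 .
\end{equation}

Condition \eqref{edge} is equivalent to
\begin{equation}\label{closed}
\int\nu(dt,dx)\,\chi(x)\int\rho_t(dy)\,\min\{1,(V(y)-V(x))_+\}=0\quad\text{for all }\chi\in C_c(\R^d).
\end{equation}
The pair $(\mu^N,\nu^N)$ satisfies \eqref{closed} exactly. Give the vague topology to $b$ and $\nu$. On sets of bounded mass, $J_{u,\psi}$ and the left side of \eqref{closed} are then continuous at every triple in which $\rho$ is a continuous path.

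\begin{proposition}[Local upper bound]\label{pU}
If $c<I(\rho)$, then $\rho$ has a neighbourhood $\cO$ such that $\limsup_N N^{-1}\log P[\mu^N\in\cO]\le-c$.
\end{proposition}

\pf The jumps of $\mu^N$ are of order $1/N$. So if $\rho$ is discontinuous, or if $\rho_0\ne\rho_{\rm init}$, a small neighbourhood of $\rho$ has probability zero for large $N$. Assume that neither is the case.

We claim that $\sup_{u,\psi}J_{u,\psi}(\rho,b,\nu)\ge I(\rho)$ whenever \eqref{closed} holds. We may suppose that the supremum is finite. The supremum over $\psi$ of the second line of \eqref{J} then forces $b=\vp\rho_t\,dt$, and it equals $\int\rho_t(\Psi(\vp))dt$. By the Riesz theorem, the supremum over $u$ of the first line equals $\frac12\int\rho_t(|h|^2)dt$ for some $h$ satisfying \eqref{eq}. This proves the claim.

Choose $A$ with $P[b^N(1)>A]\le e^{-cN}$. The set of pairs $(b,\nu)$ with masses at most $A$ is vaguely compact. If such a pair violates \eqref{closed}, a neighbourhood of $(\rho,b,\nu)$ has probability zero. Otherwise some $J_{u,\psi}$ exceeds $c$ on a neighbourhood, which has probability at most $e^{-cN}$ by \eqref{mart}. A finite covering concludes the proof. \qed

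\begin{lemma}[Exponential tightness]\label{lT}
If $V(x)\to\infty$ as $|x|\to\infty$, then $\mu^N$ is exponentially tight.
\end{lemma}

\pf By the standard criterion \cite[Chapter 4]{FK}, it suffices to check two properties up to superexponentially small probabilities: equicontinuity of $\mu^N_t(u)$ for each $u\in C^\infty_c(\R^d)$, and containment of the measures $\mu^N_t$ in a compact set.

On an interval of length $\delta$, the increment of $\mu^N_t(u)$ has three parts. The first is $O(\delta)$. The second is a continuous martingale with bracket $O(\delta/N)$. The third is at most $2\|u\|_\infty/N$ times a Poisson variable of mean $N\delta$. Gaussian and Poisson tail bounds give the first property as $\delta\to0$.

For the second, give each newborn the label of the particle removed. Each label then follows its own Brownian motion $W^i$, interrupted by jumps that do not increase $V$. Consider a label which starts in a compact set $K$, jumps at most $k$ times, and has $\max_t|W^i_t|\le r$. Since $V$ is continuous and tends to infinity, this label stays in a compact set depending only on $K,k,r$. The fraction of labels that start outside $K$ is small for large $K$. The fraction with more than $k$ jumps is at most $b^N(1)/k$. The number with $\max|W^i|>r$ is binomial, with a parameter that vanishes as $r\to\infty$. Chernoff bounds give the containment. \qed

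\section{Realization of a control by trajectories}\label{s4}

Let $W$ be the Wiener measure on paths $w:[0,T]\to\R^d$ starting from $0$. A \emph{life} is a triple $(\si,x,w)$, made of a birth time $\si\in[0,T]$, a birth place $x$ and a path $w$. Its trajectory is $X_t=x+w_{(t-\si)_+}$. A \emph{ceiling} is a lower semicontinuous function $L:[0,T]\to(-\infty,\infty]$. We set
\[
\theta_L=\inf\{t\in(\si,T]:V(X_t)\ge L_t\},\qquad\inf\emptyset=\infty .
\]
If $\si<\theta_L\le T$, then $V(X_{\theta_L})\ge L_{\theta_L}$ by semicontinuity.

\begin{definition}[Flows]\label{dF}
Let $L$ be a ceiling. Let $Q=f\cdot(m\otimes W)$ be a finite measure on lives, with $W(f(\si,x,\cdot))=1$, and put
\[
\rho_t=Q(X_t\in\cdot\,;\ \si\le t<\theta_L).
\]
We call $(Q,L)$ a \emph{flow} with density $\rho$ and branching rate $\vp$ if $\theta_L>\si$ a.s., every $\rho_t$ is a probability measure, and
\begin{equation}\label{m}
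m=\delta_0\otimes\rho_0+b,\qquad b=\vp(t,x)\rho_t(dx)\,dt .
\end{equation}
Its cost is
\[
\cA(Q)=Q(\log f)+\int_0^T\rho_t(\Psi(\vp))\,dt .
\]
The flow is \emph{regular} if $\vp(t,x)\le k(t)$ for some $k\ge1$ with $\int_0^T\Psi(k)\,dt<\infty$.
\end{definition}

Since the mass is constant, the laws of $\si$ and of $\theta_L$ on $(0,T]$ are both $\lambda(t)dt$, with $\lambda(t)=\rho_t(\vp)$. In particular $\rho$ is continuous. For $t>0$ the measure $\rho_t$ is absolutely continuous and carried by $\{V<L_t\}$. Both terms of $\cA$ are relative entropies, so they are convex and subadditive in the measures involved.

The first lemma says that a trajectory cannot touch a ceiling without crossing it. For Brownian motion on the line, statements of this kind appear in the inverse first passage problem \cite{EJ}.

\begin{lemma}\label{ltouch}
Let $L$ be a ceiling and $\si<t_1<t_2\le T$. For every $x$,
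\[
W\Big[\max_{t_1\le t\le t_2}\big(V(X_t)-L_t\big)=0\Big]=0 .
\]
\end{lemma}

\pf The variable $X_{t_1}$ has a density and is independent of $Y_t=X_t-X_{t_1}$, $t\ge t_1$. Fix $Y$ and let $G(y)=\max_{t_1\le t\le t_2}(V(y+Y_t)-L_t)$. The maximum is attained, by semicontinuity. Suppose that $G(y)=0$, with the maximum attained at $t$. Then $\{G>0\}$ contains $\{y':V(y'+Y_t)>V(y+Y_t)\}$, which has positive upper density at $y$ by (V1). So no point of the Borel set $\{G=0\}$ is a density point of that set. It is therefore null. \qed

\begin{lemma}[Recognizing a flow]\label{lrec}
Let $\bar Q$ be a finite measure on lives equipped with a death time $\tau\in[\si,T]\cup\{\infty\}$. Suppose that
\[
\rho_t=\bar Q(X_t\in\cdot\,;\ \si\le t<\tau)
\]
is a probability measure for each $t$, and that the marginal on lives is $Q=f\cdot(m\otimes W)$ with $m$ as in \eqref{m}. Let $L$ be a ceiling such that $\rho_t(V>L_t)=0$ for all $t$, and $V(X_\tau)\ge L_\tau$ a.s.\ on $\{\tau\le T\}$. Then $\tau=\theta_L>\si$ a.s., so that $(Q,L)$ is a flow with density $\rho$.
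\end{lemma}

\pf For $t>0$ the measure $\rho_t$ is absolutely continuous, and the level sets of $V$ are null. Hence $V(x)<L_\si$ a.s.\ on $\{\si>0\}$, and so $\tau>\si$ there. On $\{\si=0\}$ we also have $\tau>0$, since $\bar Q(\si=0)=1=\rho_0(1)$. It follows that $\theta_L\le\tau$.

Choose a countable set of times $t$ such that the points $(t,L_t)$ are dense in the graph of $L$. Almost surely, $V(X_t)\le L_t$ at all these times which lie in $(\si,\tau)$. By density and the continuity of $X$, the same holds at every $t\in(\si,\tau)\cap[0,T]$. Lemma \ref{ltouch}, applied with $t_1,t_2\in\mathbb Q\cup\{T\}$, makes the inequality strict. Thus $\theta_L\ge\tau$. \qed

\begin{proposition}[Realization]\label{prep}
Let $\rho$ be a continuous path of probability measures, and let $(h,\vp,\nu)$ satisfy \eqref{eq} with finite cost. Let $L$ be a ceiling such that $\rho_t(V>L_t)=0$ for all $t$ and $\nu\{V(x)<L_t\}=0$. Then there is a flow $(Q,L)$ with density $\rho$, branching rate $\vp$, and $\cA(Q)$ at most \eqref{cost}. Moreover, with $\theta=\theta_L$, for all measurable $F\ge0$,
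\begin{equation}\label{markov}
Q\big[F(\si,X_{\cdot\vee\si},\theta)\,;\,\si>0\big]
=Q\Big[\int_\si^{\theta\wedge T}\vp(t,X_t)\,F(t,X_{\cdot\vee t},\theta)\,dt\Big].
\end{equation}
\end{proposition}

Identity \eqref{markov} says that a newborn has the same future as an older particle at the same place.

\medskip
\pf Continue $\rho$ after time $T$ by the heat flow, with $h,\vp,\nu$ equal to zero there. A superscript $n$ on a space-time measure denotes convolution with the heat kernel of time $1/n$ in space, and with a smooth probability density supported in $[-1/n,0]$ in time. Then $\rho^n$ is smooth and positive on $[0,T]\times\R^d$. Define smooth coefficients by
\[
h_n\rho^n=(h\rho)^n,\qquad\vp_n\rho^n=b^n,\qquad c_n\rho^n=\nu^n .
\]
We have $\partial_t\rho^n=\frac12\Delta\rho^n-{\rm div}(h_n\rho^n)+b^n-c_n\rho^n$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_0^T\rho^n_t(|h_n|^2)\,dt\le\int_0^T\rho_t(|h|^2)\,dt .
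\end{equation}

Let $\bar Q_n$ describe particles born with intensity $m_n=\delta_0\otimes\rho^n_0+b^n$, which move with drift $h_n$ and die at rate $c_n$. After the death time $\tau$ the path is continued as a Brownian motion. Let $\tilde\rho$ be the density of the particles that have neither died nor exploded. The maximum principle on an increasing sequence of balls gives $\tilde\rho\le\rho^n$. By \eqref{jensen}, the drift is then square integrable along almost every life, so there is no explosion. Consequently
\[
\tilde\rho_t(1)=1+\int_0^t\big[b^n_s(1)-\tilde\rho_s(c_n)\big]ds\ge1 .
\]
Hence $\tilde\rho=\rho^n$, and $(\tau,X_\tau)$ has law $\nu^n$ on $\{\tau\le T\}$.

By Girsanov's theorem and \eqref{jensen}, the marginal of $\bar Q_n$ on lives has entropy at most $\frac12\int\rho_t(|h|^2)dt$ relative to $m_n\otimes W$. Since $m_n\to m$, the sequence $\bar Q_n$ is tight. Let $\bar Q$ be a limit point. Its marginal $Q$ satisfies the same entropy bound relative to $m\otimes W$, by lower semicontinuity. Under $\bar Q$ the pair $(\tau,X_\tau)$ has law $\nu$ on $\{\tau\le T\}$. Neither $\si$ nor $\tau$ has an atom in $(0,T]$, so the living particles have density $\rho_t$. Lemma \ref{lrec} shows that $(Q,L)$ is a flow and that $\tau=\theta$.

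By the Markov property, \eqref{markov} holds for $\bar Q_n$, with $\vp_n$ and $\tau$ in place of $\vp$ and $\theta$. Take $F$ bounded, continuous and vanishing at $t=0$. For $\tilde\vp\in C_c$, uniform continuity gives
\[
\limsup_n\int_0^T\rho_t^n(|\vp_n-\tilde\vp|)\,dt\le\int_0^T\rho_t(|\vp-\tilde\vp|)\,dt .
\]
The right side can be made arbitrarily small, so the identity passes to the limit. Both sides of \eqref{markov} are integrals of $F$ against finite measures that do not charge $t=0$. Hence it extends to all $F\ge0$. \qed

\section{Stability and regularization of flows}\label{s5}

\begin{lemma}[Stability]\label{lstab}
Let $(Q,L)$ and $(Q',L')$ be flows with densities $\rho$ and $\rho'$. Put $e(t)=\|(Q-Q')\one_{\si\le t}\|$. Then
\[
\|\rho_t-\rho'_t\|\le4e(t).
\]
\end{lemma}

\pf Write $\theta,\theta'$ for the two hitting times, and $D,D'$ for their laws on $[0,t]$ under $Q$ and $Q'$. These are also the laws of $\si$ on $(0,t]$, so $\|D-D'\|\le e(t)$. Let $\hat Q=Q\wedge Q'$ and $E=\{s:L_s\le L'_s\}$.

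If $\si<\theta<\theta'$, then $L_\theta\le V(X_\theta)<L'_\theta$, so $\theta\in E$. In the same way $\si<\theta'<\theta$ implies $\theta'\notin E$. Therefore, $\hat Q$-a.s.,
\[
\{\theta\wedge\theta'\le t\}\subset\{\theta\in E\cap[0,t]\}\cup\{\theta'\in[0,t]\setminus E\},
\]
the case $\theta=\theta'$ being obvious. This gives
\[
\hat Q(\theta\wedge\theta'\le t)\le D(E)+D'(E^c)\le D(1)+e(t).
\]
On the other hand $\hat Q(\si\le t)\ge1+D(1)-e(t)$. Thus the measure $\hat Q(X_t\in\cdot\,;\si\le t<\theta\wedge\theta')$ has mass at least $1-2e(t)$. It is dominated by both $\rho_t$ and $\rho'_t$, which proves the lemma. \qed

\begin{proposition}[Regularization]\label{preg}
Let $(Q,L)$ be a flow of finite cost which satisfies \eqref{markov}, and let $\zeta>0$. There is a regular flow $(Q',L)$ whose density satisfies $\rho'_0=\rho_0$ and $\sup_t\|\rho'_t-\rho_t\|\le\zeta$, and such that $\cA(Q')\le\cA(Q)+\zeta$.
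\end{proposition}

\pf Write $\theta=\theta_L$.

\medskip
\noindent$\bullet$ {\it The reserve.} Let $v(t,x)$ be the $W$-probability that a life born at $(t,x)$ has $\theta=\infty$, and let $v_0=\rho_0(v(0,\cdot))$. We claim that $v_0>0$. We also claim that Brownian motion started from $\rho_0$ and conditioned on $\theta=\infty$ has, at each time $t>0$, a density $S_t$ which is positive a.e.\ on $\{V<L_t\}$.

Fix $t>0$, and take $s\in(0,t)$ so small that $Q(\si=0,\theta>s)>0$. Since $Q\ll m\otimes W$, Brownian motion from $\rho_0$ survives until time $s$ with positive probability, and then $V(X_s)<L_s$. The set $O=\{(r,y):V(y)<L_r\}$ is relatively open. The function $L$ attains its minimum on $[s,T]$, and $\rho_r$ is carried by $\{V<L_r\}$. So there is a point $x_*$ with $[s,T]\times\{x_*\}\subset O$.

By (V2), if $(r,y)\in O$ and $r\in[s,T]$, then $y$ is joined to $x_*$ by a curve in $\{V<L_r\}$. By semicontinuity this curve lies in $\{V<L_{r'}\}$ for all $r'$ close to $r$. Hence any two points $(s,y)$ and $(t,z)$ of $O$ lie on the graph of a continuous path on $[s,T]$ which stays in $O$. The claims follow from the support theorem for the Brownian bridge and for Brownian motion.

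Let $S_0=v(0,\cdot)\rho_0/v_0$. For $t\ge0$ let $S^{(t)}$ be the law of a life born at time $t$ at a point of law $S_t$, and conditioned, given that point, on $\theta=\infty$. By the Markov property its position at any later time $t'$ has law $S_{t'}$. Its entropy relative to $\delta_t\otimes S_t\otimes W$ is
\begin{equation}\label{entS}
S_t\big(-\log v(t,\cdot)\big)\le\log S_t\big(1/v(t,\cdot)\big)\le\log(1/v_0).
\end{equation}

\medskip
\noindent$\bullet$ {\it Thinning.} Let $0<\eta<v_0$ and $M\ge1$, and put
\[
K=\{(t,x):t>0,\ \vp(t,x)\rho_t(x)\le MS_t(x)\},\qquad\bar r(t)=\rho_t(\vp\one_{K^c}).
\]
Since $S_t>0$ a.e.\ on $\{V<L_t\}$, we have $\bar r\downarrow0$ a.e.\ as $M\to\infty$. Also $\bar r\le\lambda$, and $\int\Psi(\lambda)dt<\infty$ by Jensen's inequality. So we can choose $M=M(\eta)$ with
\begin{equation}\label{rsmall}
\int_0^T\bar r\,dt\le\eta,\qquad\int_0^T\bar r\log_+(\bar r/\eta)\,dt\le\eta .
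\end{equation}

We give each life a weight $a(\si,x)\in[0,1]$, defined by
\[
a(0,x)=1-\eta\,v(0,x)/v_0,\qquad a(t,x)=\alpha(t)\one_K(t,x)\quad(t>0),
\]
where $\alpha$ solves
\[
\alpha(t)=Q[\,a(\si,x)\mid\theta=t\,]\qquad\text{for $\lambda\,dt$-a.e.\ }t .
\]
The right side is increasing in $\alpha$, takes values in $[0,1]$, and is continuous along monotone sequences. So iteration from $\alpha=0$ gives a solution. Put $r=\alpha\bar r$ and $\Gamma(t)=\eta+\int_0^tr\le2\eta$, and define
\[
Q'=aQ+\eta S^{(0)}+\int_0^Tr(t)S^{(t)}dt .
\]
The living particles of $aQ$ have a density $\vt(t,\cdot)\rho_t$ with $0\le\vt\le1$. Those of $Q'$ have density
\[
\rho'_t=\vt\rho_t+\Gamma(t)S_t ,
\]
and $\rho'_0=\rho_0$. The births of $Q'$ have intensity $a\vp\rho_t+r(t)S_t$, whose total is $\alpha(t)\lambda(t)$. By the choice of $\alpha$ the deaths occur at the same total rate. Hence $\rho'_t(1)=1$, and $(Q',L)$ is a flow. Its branching rate is
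\[
\vp'=\frac{a\vp\rho_t+rS_t}{\vt\rho_t+\Gamma S_t}\le\frac{M+\lambda(t)}\eta ,
\]
so it is regular. Moreover $\rho_t(1-\vt)=\Gamma(t)\le2\eta$, which gives $\|\rho'_t-\rho_t\|\le4\eta$ and
\[
Q\big[(1-a)(\theta\wedge T-\si)\big]=\int_0^T\rho_t(1-\vt)\,dt\le2\eta T .
\]
Since $\theta\wedge T>\si$ a.s., we obtain, as $\eta\to0$,
\begin{equation}\label{tend}
a\to1\ \text{ in $m$-measure},\qquad\vt\to1\ \text{ in $\rho_t\,dt$-measure}.
\end{equation}

\medskip
\noindent$\bullet$ {\it The cost.} We use subadditivity. By \eqref{entS} and \eqref{rsmall} the reserve contributes at most
\[
2\eta\log(1/v_0)+\int_0^T\Gamma\,\Psi(r/\Gamma)\,dt\le2\eta\log(1/v_0)+\eta+2\eta T .
\]
The weight depends only on the birth point, and $W(f\log f)\ge0$. So the trajectories of $aQ$ contribute $Q(a\log f)\le Q(\log f)$. Finally the births of $aQ$ contribute
\[
\int_0^T\rho_t\big(\vt\,\Psi(a\vp/\vt)\big)dt=\int_0^T\rho_t\big(a\vp\log(a\vp)-a\vp+\vt\big)dt+b\big(a\log(1/\vt)\big).
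\]
By \eqref{tend} and dominated convergence, the integral on the right tends to $\int\rho_t(\Psi(\vp))dt$. It remains to show that the last term vanishes. This follows from \eqref{tend} and the inequality
\begin{equation}\label{key}
b\big(a\log(1/\vt)\big)\le Q(\Psi(a))+b(1-\vt),
\end{equation}
which we now prove. For bounded measurable $\psi(t,x)\ge0$ set
\[
Y_t=\exp\Big\{-\int_t^{\theta\wedge T}\big[\vp\,(e^\psi-1)\big](s,X_s)\,ds\Big\},\qquad Z=Y_\si\exp\{\psi(\si,x)\one_{\si>0}\}.
\]
Apply \eqref{markov} with $F=(e^{\psi(t,X_t)}-1)Y_t$. The integrand on its right side is $dY_t/dt$. We get $Q(Z-Y_\si)=Q(1-Y_\si)$, that is $Q(Z)=Q(1)$. Integrating Young's inequality $a\log Z\le\Psi(a)+Z-1$ then gives
\[
b(a\psi)-b\big(\vt(e^\psi-1)\big)\le Q(\Psi(a)).
\]
Take $\psi=\min\{\log(1/\vt),n\}$, so that $\vt(e^\psi-1)\le1-\vt$. Letting $n\to\infty$ proves \eqref{key}. The proposition follows by taking $\eta$ small. \qed

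\section{The lower bound}\label{s6}

The second part of the next proposition controls the position of every single particle. It is needed only for Theorem \ref{T3}.

\begin{proposition}\label{plow}
Let $(Q,L)$ be a regular flow of finite cost, with density $\rho$. Suppose that $\mu^N_0\to\rho_0$. For every neighbourhood $\cO$ of $\rho$,
\begin{equation}\label{low}
\liminf_{N\to\infty}\frac1N\log P[\mu^N\in\cO]\ge-\cA(Q).
\end{equation}
Suppose in addition that $V(x)=|x|$, $L\equiv\ell$, $\lambda(t)\ge c>0$, and that all particles start in $B_\ell$. Then, for every $\gamma>0$, \eqref{low} remains true when the event is intersected with $\{\sup_{t\le T}r^N_t\le\ell+3\gamma\}$.
\end{proposition}

\pf In the first part we may take $\gamma=1$. Let $n$ be large and $s=1/\log n$.

\medskip
\noindent$\bullet$ {\it Continuous coefficients.} Let ${\rm osc}(w)$ be the largest increment of $w$ over a time at most $s$. We construct continuous functions $f_n(\si,x,w)\in[0,n+2]$ and $g_n(t,x)\in[0,1]$ with the following properties. First, $W(f_n)=1$, and $f_n=0$ if ${\rm osc}(w)\ge\gamma$. Second, with $\vp_n=k(t)g_n$ and $H_n=W(f_n\log f_n)$,
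\begin{align}
&\eps_n:=\frac1n+\int|f-f_n|\,d(m\otimes W)+\int_0^T\rho_t(|\vp-\vp_n|)\,dt=o(1/\log n),\label{epsn}\\
&\limsup_n\Big[m(H_n)+\int_0^T\rho_t(\Psi(\vp_n))\,dt\Big]\le\cA(Q).\label{costn}
\end{align}

Let $\chi_n(w)\in[0,1]$ be continuous, equal to $1$ if ${\rm osc}(w)\le\gamma/2$ and to $0$ if ${\rm osc}(w)\ge\gamma$. Then $W(\chi_n<1)\le n^{-2c_1}$ for large $n$, with some $c_1\in(0,1)$. Finite entropy gives $Q(f>y)=o(1/\log y)$. Therefore
\[
Q(\chi_n<1)\le Q(f>n^{c_1})+m(1)\,n^{-c_1}=o(1/\log n).
\]
Choose a continuous $\hat f\in[0,n]$ within $1/n$ of $f\wedge n$ in $L^1(m\otimes W)$. Put $z=W(\chi_n\hat f)$, a function of $(\si,x)$, and
\[
f_n=\frac{\chi_n\hat f}{z\vee1}+(1-z)_+\frac{\chi_n}{W(\chi_n)} .
\]
We have $W(|f_n-\chi_n\hat f|)=|1-z|\le W(|f-\chi_n\hat f|)$. Choose $g_n$ so that the last term in \eqref{epsn} is at most $1/n$. Then \eqref{epsn} holds.

On $[0,n+2]$ we have $|\Psi(y)-\Psi(y')|\le C(|y-y'|\log n+|y-y'|^{1/2})$. Also $H_n=W(\Psi(f_n))$ and $\Psi(f\wedge n)\le\Psi(f)$. This bounds the first term in \eqref{costn} by $Q(\log f)+o(1)$. The second converges by dominated convergence, since $\Psi(\vp_n)\le1+\Psi(k)$.

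\medskip
\noindent$\bullet$ {\it The change of measure.} Realize the particle system by assigning to each particle its whole path $w$ at birth. Under $P$ the initial particles receive independent paths of law $W$, and the marked births $(t,x,w)$ have intensity $N\,dt\,\mu^N_{t-}(dx)\,W(dw)$. Define $\tilde P$ by multiplying the law of the path of an initial particle at $x$ by $f_n(0,x,\cdot)$, and the intensity by $\vp_nf_n$. The removal rule is unchanged. The relative entropy is given by
\begin{equation}\label{ent}
\frac1NH(\tilde P|P)=\tilde E\Big[\mu^N_0(H_n(0,\cdot))+\int_0^T\mu^N_t\big(\vp_nH_n+\Psi(\vp_n)\big)dt\Big].
\end{equation}

\medskip
\noindent$\bullet$ {\it Limit points.} Fix $n$. Let $\bar Q^N$ be $N^{-1}$ times the counting measure of the lives, with their death times, under $\tilde P$. Its mean has a marginal on lives which is dominated by that of the system without removals. In that system generation $i$ has mean mass at most $(\int k)^i/i!$, and every path has law at most $(n+2)W$. Hence $\bar Q^N$ is tight.

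Take a limit point $\bar Q'$, realized as an almost sure limit. The total birth intensity is at most $Nk(t)$. So in the limit the common law of the birth and death times on $(0,T]$ is at most $k(t)dt$. It follows that $\mu^N_t$ converges, uniformly in $t$, to the density $\rho'_t$ of the living particles of $\bar Q'$.

For a bounded continuous function $G$ of a life, the difference
\[
\bar Q^N(G;\si>0)-\int_0^T\mu^N_t\big(\vp_nW(f_nG)\big)dt
\]
is the final value of a martingale with variance $O(1/N)$. Together with the law of large numbers for the initial particles, this identifies the marginal of $\bar Q'$ on lives as
\[
Q'=f_n\cdot(m'\otimes W),\qquad m'=\delta_0\otimes\rho_0+\vp_n\rho'_t\,dt .
\]
Condition \eqref{closed} passes to the limit. By Lemma \ref{lrec}, $Q'$ is a flow whose ceiling is the edge of $\rho'$.

We can now compare $Q'$ with $Q$ by Lemma \ref{lstab}:
\[
e(t)\le\eps_n+\int_0^tk(t')\|\rho_{t'}-\rho'_{t'}\|\,dt'\le\eps_n+4\int_0^tk(t')e(t')\,dt' .
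\]
By Gronwall's lemma every limit point satisfies, almost surely,
\begin{equation}\label{en}
e(T)\le e_n,\qquad\sup_t\|\rho_t-\rho'_t\|\le4e_n,\qquad e_n:=\eps_n\,e^{4\int_0^Tk}=o(1/\log n).
\end{equation}
Thus $\tilde P[\mu^N\in\cO]\to1$ if $n$ is large. Since $0\le H_n\le\log(n+2)$, the upper limit of \eqref{ent} as $N\to\infty$ is at most
\[
m(H_n)+\int_0^T\rho_t(\Psi(\vp_n))\,dt+e_n\log(n+2)+4e_n\int_0^T(1+\Psi(k))\,dt .
\]
By \eqref{costn} and \eqref{en} this is at most $\cA(Q)+o(1)$ as $n\to\infty$. Then \eqref{low} follows from the entropy inequality
\begin{equation}\label{entin}
\log P[A]\ge-\frac{H(\tilde P|P)+\log2}{\tilde P[A]} .
\end{equation}

\medskip
\noindent$\bullet$ {\it Confinement of all particles.} Under the additional assumptions we may choose $g_n=0$ outside $B_{\ell+\gamma}$. Under $\tilde P$ every particle is then born in $B_{\ell+\gamma}$, and moves by less than $\gamma$ in any time $s$. By \eqref{en}, the following two statements hold with probability tending to $1$. At every time, at most $5e_nN$ particles are outside $B_{\ell+\gamma}$. Every time interval of length $s$ contains at least $(cs-2e_n)N$ removals.

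Suppose that some particle is outside $B_{\ell+3\gamma}$ at time $t$. Then it has been alive and outside $B_{\ell+2\gamma}$ during $[t-s,t]$. So all removals in this interval occur outside $B_{\ell+2\gamma}$. A particle removed there cannot have been born in the interval, and at time $t-s$ it was outside $B_{\ell+\gamma}$. Hence $cs-2e_n\le5e_n$. This is false for large $n$, because $e_n=o(s)$. So the additional event also has $\tilde P$-probability tending to $1$, and \eqref{entin} applies. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{T1}.} Let $\cO$ be open, and let $\rho\in\cO$ with $I(\rho)<\infty$. Take a control of cost at most $I(\rho)+\zeta$. Apply Proposition \ref{prep}, with the edge of $\rho$ as ceiling, and then Proposition \ref{preg}. For small $\zeta$ we obtain a regular flow which starts from $\rho_{\rm init}$, has its density in $\cO$, and has cost at most $I(\rho)+2\zeta$. Proposition \ref{plow} gives the lower bound.

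Proposition \ref{pU} gives the upper bound for compact sets. Together with the lower bound it also shows that
\[
I(\rho)=\sup_{\cO\ni\rho}\Big(-\limsup_N\frac1N\log P[\mu^N\in\cO]\Big),
\]
which is lower semicontinuous. The last assertion of the theorem follows from Lemma \ref{lT}. \qed

\section{Persistent fluctuations}\label{s7}

In this section $V(x)=|x|$. A \emph{stationary control} in $B_\ell$ consists of a probability measure $\rho$ on $B_\ell$, fields $h(x)$ and $\vp(x)\ge0$, and a measure $\nu$ on $\partial B_\ell$, such that
\begin{equation}\label{stat}
\rho\big(\tfrac12\Delta u+h\cdot\nabla u+\vp u\big)=\nu(u)\qquad\text{for all smooth }u .
\end{equation}
Its cost is $\rho(\frac12|h|^2+\Psi(\vp))$. An example is the normalized principal Dirichlet eigenfunction $\rho^1$ of $-\frac12\Delta$, with $h=0$ and with $\vp$ equal to the eigenvalue $\lambda_1=\ell_0^2/\ell^2$. Its cost is $\Psi(\lambda_1)$.

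\begin{lemma}\label{lmin}
$\Lambda(\ell)$ is the minimum of the cost over the stationary controls in $B_\ell$. A minimizer $\bar\rho$ has a density in $L^q$ for some $q>1$. Moreover $\Lambda(\ell)=0$ if and only if $\ell=\ell_0$, and $\limsup_{\ell'\uparrow\ell}\Lambda(\ell')\le\Lambda(\ell)$.
\end{lemma}

\pf Consider the convex set of triples $(\rho,b,\nu)$ in which $\rho$ is a probability measure on $B_\ell$, $b=\vp\rho$ with $\rho(\Psi(\vp))<\infty$, and $\nu$ is a measure on $\partial B_\ell$ with the same mass as $b$. For smooth $p$ put
\[
\mathcal L=\rho(\Psi(\vp))-\rho\big(\tfrac12\Delta p+\tfrac12|\nabla p|^2\big)-b(p)+\nu(p).
\]
This function is concave in $p$. In the triple it is convex and lower semicontinuous, with compact sublevel sets. Under these conditions the lopsided minimax theorem \cite[Chapter 6]{AE} states that $\min\sup_p\mathcal L=\sup_p\inf\mathcal L$.

By the Riesz theorem the left side is the minimal cost of a stationary control. The function $p\mapsto\inf\mathcal L$ is concave, and is invariant under rotations and under addition of constants. By averaging, we may restrict the supremum on the right to $p$ vanishing on $\partial B_\ell$. For such $p$ we have $\inf\mathcal L=\min_{B_\ell}(-\cH p)$. This proves the first assertion, and also that $0\le\Lambda(\ell)\le\Psi(\lambda_1)$.

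By \eqref{stat}, $\Delta\bar\rho$ is a finite measure plus the divergence of a finite measure. All these measures have compact support. Convolution with the fundamental solution, whose gradient is locally in $L^q$ for $q<d/(d-1)$, gives $\bar\rho\in L^q$.

If $\Lambda(\ell)=0$, the minimizer has $h=0$ and $\vp=1$. Testing \eqref{stat} with the eigenfunction $\rho^1$ then gives $\lambda_1=1$. The converse follows from $\Lambda\le\Psi(\lambda_1)$.

Finally, dilate a stationary control by a factor $\kappa$, dividing $h$ by $\kappa$, and $\vp$ and $\nu$ by $\kappa^2$. The result is a stationary control in $B_{\kappa\ell}$, whose cost is continuous in $\kappa$. \qed

\medskip
Let $(p,q,\Lambda')$ be a smooth solution of \eqref{MSeq}. Then $\Lambda'\le\Lambda(\ell)$ by \eqref{Lambda}. Also $q$, with $h=\nabla p$ and $\vp=e^p$, is a stationary control. Testing \eqref{stat} with $p$ shows that its cost is $q(-\cH p)=\Lambda'$. Hence $\Lambda'=\Lambda(\ell)$, as stated in Section \ref{s2}.

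\bigskip
\noindent{\bf Proof of Theorem \ref{T3}.}

\medskip
\noindent$\bullet$ {\it Upper bounds.} Let $p$ be admissible in \eqref{Lambda}, with $-\cH p\ge c\ge0$ on $B_\ell$. We use \eqref{mart} on the time interval $[1,T]$, with $u=p$.

Suppose first that $\ell<\ell_0$. The function $y=e^p-1$ satisfies $\frac12\Delta y+y+y^2=e^p\cH p\le0$, and vanishes on $\partial B_\ell$. Since $\lambda_1>1$, the maximum principle for $-\frac12\Delta-1$ gives $p\ge0$ on $B_\ell$. On the event in \eqref{conf} we therefore have $\nu^N(p)\ge0$, and
\[
J_{p,p}\ge-2\|p\|_\infty+(T-1)c .
\]
Chebyshev's inequality and optimization over $p$ give the upper bound in \eqref{conf}.

For \eqref{pin}, let $C$ be the Lipschitz constant of $p$, and take $\psi=p+C\gamma$ on $B_{\ell+\gamma}$. On the event in \eqref{pin} all removals occur within $\gamma$ of $\partial B_\ell$, so that $\nu^N(p)+C\gamma\,b^N(1)\ge0$. Thus
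\[
J_{p,\psi}\ge-2\|p\|_\infty+(T-1)(c-C'\gamma)
\]
for $\gamma\le1$, with $C'$ depending only on $p$. This gives the upper bound in \eqref{pin}.

\medskip
\noindent$\bullet$ {\it Lower bounds.} Fix $\gamma>0$ and $\kappa\in(0,1)$, and work on $[1,T]$ with the ceiling $L\equiv\ell$. Apply Propositions \ref{prep} and \ref{preg} to the constant path $\bar\rho$. We get a regular flow $Q'$ starting from $\bar\rho$, of cost at most $(T-1)\Lambda(\ell)+1$. Let $Q^1$ be the flow which Proposition \ref{prep} associates with the constant path $\rho^1$.

The mixture $(1-\kappa)Q'+\kappa Q^1$ is a regular flow starting from $\rho^\kappa=(1-\kappa)\bar\rho+\kappa\rho^1$. Its total branching rate is at least $\kappa\lambda_1$, and its density is at least $\kappa\rho^1$. In particular, all paths close enough to this density have mass outside $B_{\ell-\gamma}$ at all times. Apply both parts of Proposition \ref{plow}, with $\gamma/3$ in place of $\gamma$. For every sequence of configurations in $B_\ell$ at time $1$ which converges to $\rho^\kappa$, the event in \eqref{pin} has conditional probability at least
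\begin{equation}\label{cond}
\exp\big\{-N\big[(T-1)(\Lambda(\ell)+\kappa\Psi(\lambda_1))+1+o(1)\big]\big\}.
\end{equation}

Let $G_N$ be the set of configurations in $B_\ell$ within distance $\zeta_N$ of $\rho^\kappa$, in a metric for weak convergence. We let $\zeta_N\to0$ so slowly that $(\rho^\kappa)^{\otimes N}(G_N)\to1$. Since \eqref{cond} holds along every sequence, it holds uniformly on $G_N$.

With probability $e^{-N}$ there is no birth during $[0,1]$, and the positions at time $1$ are then independent Gaussian variables. The entropy of $(\rho^\kappa)^{\otimes N}$ relative to their law is $O(N)$, because $\rho^\kappa\in L^q$ and the initial second moments are bounded. By \eqref{entin}, the configuration at time $1$ lies in $G_N$ with probability at least $e^{-CN}$, where $C$ does not depend on $T$. Let $N\to\infty$, then $T\to\infty$, and then $\kappa\to0$. This gives the lower bound $-\Lambda(\ell)$ in \eqref{pin}, for every fixed $\gamma$.

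For $\ell'<\ell$, the event in \eqref{conf} contains the event in \eqref{pin} with radius $\ell'$ and $\gamma=\ell-\ell'$. Letting $\ell'\uparrow\ell$ and using Lemma \ref{lmin} completes the proof. \qed

\section{Current reservoirs}\label{s8}

We now prove Theorem \ref{T2}. Test functions are evaluated at the points $(x+\frac12)/(N+1)$ instead of $x/N$. This changes nothing in the limit. It ensures that, for smooth $u$ with $u'(0)=u'(1)=0$, the rescaled generator of the reflected walk applied to $u$ equals $\frac12u''+O(1/N)$ at all sites, including the two ends.

\medskip
\noindent$\bullet$ {\it Upper bound.} Let $a^N$, $c^N$ and $\nu^N$ be $N^{-1}$ times the counting measures of the injection times, of the rings of the removal clock, and of the actual removals in space-time. For $u$ as in \eqref{eqres} and $\psi_1,\psi_2\in C[0,T]$, replace \eqref{J} by
\begin{align*}
J={}&\rho_T(u_T)-\rho_0(u_0)-\int_0^T\rho_t\big(\partial_tu+\tfrac12u''+\tfrac12u'^2\big)dt-a(u(\cdot,0))+\nu(u)\\
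&+a(\psi_1)+c(\psi_2)-j\int_0^T(e^{\psi_1}+e^{\psi_2}-2)\,dt .
\end{align*}
On the event $a^N(1)+c^N(1)\le A$, a Taylor expansion shows that $NJ$ differs by $o(N)$ from the logarithm of an exponential martingale of the process. The complement of this event has superexponentially small probability as $A\to\infty$. Space is compact, so exponential tightness follows from the first part of the proof of Lemma \ref{lT}, with the exponential martingale in place of the Gaussian bound.

Three closed conditions hold exactly for the particle system. The first is \eqref{closed} with $V(x)=x$. The second is that the time marginal $\bar\nu$ of $\nu$ is at most $c$. The third is $\int\rho_t(1)(c-\bar\nu)(dt)=0$, since a removal fails only when the system is empty. By the covering argument of Proposition \ref{pU}, it is enough to show that $\sup J\ge I_{\rm res}(\rho)$ under these conditions.

Suppose that $\sup J$ is finite. Then $a=\alpha\,dt$, $c=\hat\beta\,dt$ and $\nu=\nu_t\,dt$. Equation \eqref{eqres} holds for some $h$, and $\sup J$ is the cost in Definition \ref{dres} with $\hat\beta$ in place of $\beta=\nu_t(1)$. We have $\beta=\hat\beta$ for a.e.\ $t$ with $\rho_t\ne0$. On the set of times where $\rho_t=0$, the absolutely continuous functions $t\mapsto\rho_t(u)$ have zero derivative a.e., so that $\nu_t=\alpha(t)\delta_0$ there. On this set we replace $\alpha$ by $j$ and $\nu_t$ by $j\delta_0$. The result is a control of cost at most $\sup J$, as required.

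\medskip
\noindent$\bullet$ {\it The drift as a function of the rank.} Let $(h,\alpha,\beta,\nu)$ be a control of finite cost for $\rho$. The Neumann heat kernel and its derivative have $L^2$ norms $O(t^{-1/4})$ and $O(t^{-3/4})$. So Duhamel's formula for \eqref{eqres} gives
\begin{equation}\label{duh}
\|\rho_t\|_{L^2}\le Ct^{-1/4}+C\int_0^t(t-s)^{-3/4}\big[\alpha(s)+\beta(s)+\rho_s(|h|)\big]ds ,
\end{equation}
which is finite for a.e.\ $t$.

Put $F(t,x)=\rho_t((x,1])$ and $M(t)=\rho_t(1)$. For a.e.\ $t$, the map $F(t,\cdot)$ is injective on a set of full $\rho_t$-measure, and sends $\rho_t$ to the Lebesgue measure on $[0,M(t)]$. We can therefore write $h=g(t,F)$, where
\[
\int_0^{M(t)}g(t,z)^2dz=\rho_t(h^2).
\]
Let $\tilde g$ be bounded, continuous and close to $g$ in $L^2$ of $\{(t,z):0\le z\le M(t)\}$.

\medskip
\noindent$\bullet$ {\it The change of measure.} Let $F^N$ be the tail function of $\pi^N$. Multiply the rates of jumps to the right and to the left by $\exp\{\pm\tilde g(t,F^N)/N\}$. Multiply the rates of the two clocks by $\alpha(t)/j$ and $\beta(t)/j$.

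Under this law $a^N\to\alpha\,dt$ and $c^N\to\beta\,dt$. The total mass is the Skorokhod reflection at $0$ of $\pi^N_0(1)+(a^N-c^N)([0,t])$, and this converges uniformly to $M(t)\ge0$. Hence the total mass converges to $M$, and the number of failed removals is $o(N)$.

The martingales associated with $\pi^N_t(u)$ have variance $O(1/N)$. So $(\pi^N,\nu^N)$ is tight, and every limit point $(\hat\rho,\hat\nu)$ satisfies \eqref{eqres} with the same $\alpha,\beta$ and with some drift bounded by $\|\tilde g\|_\infty$. By \eqref{closed}, $\hat\nu_t$ is carried by $[\hat R_t,1]$, where $\hat R$ is the edge of $\hat\rho$. By \eqref{duh}, $\hat\rho_t$ has a density for a.e.\ $t$. At these times $F^N$ converges uniformly in $x$ to the tail function $\hat F$ of $\hat\rho_t$. This identifies the drift as $\tilde g(t,\hat F)$. It also shows that the relative entropy of the new law, divided by $N$, has upper limit at most
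\begin{equation}\label{entres}
\int_0^T\Big[\frac12\int_0^{M(t)}\tilde g^2dz+j\Psi\Big(\frac\alpha j\Big)+j\Psi\Big(\frac\beta j\Big)\Big]dt .
\end{equation}

\medskip
\noindent$\bullet$ {\it Stability.} Let $y=F-\hat F$ and $G(t,z)=\int_0^z\tilde g(t,z')dz'$. Test the equations for $\rho$ and $\hat\rho$ with $u=\int_0^xv$, where $v$ vanishes at $0$ and at $1$. The two masses are equal. We find that $\partial_ty=\frac12y''+q$ with zero initial and Dirichlet boundary data, where
\[
q=(g-\tilde g)(t,F)\,\rho-\partial_x\big[G(t,F)-G(t,\hat F)\big]-\big[\nu_t((x,1])-\hat\nu_t((x,1])\big].
\]
The function $q$ belongs to $L^1(dt\,dx)$. Kato's inequality gives
\[
\|y(t,\cdot)\|_{L^1}\le\int_0^t\!\!\int_0^1q\,{\rm sgn}(y)\,dx\,ds .
\]
(For smooth $q$, multiply the equation by a smooth increasing odd approximation of the sign. Pass to the limit first in $q$ and then in the approximation.)

The second term of $q$ contributes zero. Indeed, for a.e.\ $t$ the function $G(t,F)-G(t,\hat F)$ is absolutely continuous in $x$, and vanishes at both ends of each component of $\{y\ne0\}$.

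The third term contributes at most zero. If $y(t,x)>0$, then $F(t,x)>0$, so $x<R_t$ and
\[
\nu_t((x,1])=\beta(t)\ge\hat\nu_t((x,1]).
\]
The case $y<0$ is symmetric. We are left with
\[
\sup_{t\le T}\|F(t,\cdot)-\hat F(t,\cdot)\|_{L^1}\le\int_0^T\!\!\int_0^{M(t)}|g-\tilde g|\,dz\,dt .
\]

For measures of equal mass, the $L^1$ distance between the tail functions dominates the bounded Lipschitz distance. So, if $\tilde g$ is close enough to $g$, the tilted process lies in any given neighbourhood of $\rho$ with probability tending to $1$. As $\tilde g\to g$, the quantity \eqref{entres} tends to the cost of the control. Inequality \eqref{entin} now gives the lower bound. Lower semicontinuity and compactness of the level sets follow as in the proof of Theorem \ref{T1}. The proof of Theorem \ref{T2} is complete. \qed

\begin{thebibliography}{99}\small

\bibitem{AAPR} A. Agazzi, L. Andreis, R.I.A. Patterson, D.R.M. Renger, Large deviations for Markov jump processes with uniformly diminishing rates, arXiv:2102.13040.

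\bibitem{Atar} R. Atar, A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection, arXiv:2011.07535.

\bibitem{AE} J.-P. Aubin, I. Ekeland, {\it Applied Nonlinear Analysis}, Wiley, 1984.

\bibitem{BBNP} J. Berestycki, \'E. Brunet, J. Nolen, S. Penington, Brownian bees in the infinite swarm limit, {\it Ann. Probab.} 50 (2022), 2133--2177.

\bibitem{BBP} J. Berestycki, \'E. Brunet, S. Penington, Global existence for a free boundary problem of Fisher--KPP type, {\it Nonlinearity} 32 (2019), 3912--3939.

\bibitem{MFT} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, Macroscopic fluctuation theory, {\it Rev. Mod. Phys.} 87 (2015), 593--636.

\bibitem{BL} T. Bodineau, M. Lagouge, Large deviations of the empirical currents for a boundary driven reaction diffusion model, arXiv:1009.0428.

\bibitem{BDMM} \'E. Brunet, B. Derrida, A.H. Mueller, S. Munier, Noisy traveling waves: effect of selection on genealogies, {\it Europhys. Lett.} 76 (2006), 1--7.

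\bibitem{BFW} A. Budhiraja, W.-T. Fan, R. Wu, Large deviations for Brownian particle systems with killing, arXiv:1609.03107.

\bibitem{CDGP} G. Carinci, A. De Masi, C. Giardin\`a, E. Presutti, Hydrodynamic limit in a particle system with topological interactions, arXiv:1307.6385.

\bibitem{book} G. Carinci, A. De Masi, C. Giardin\`a, E. Presutti, {\it Free Boundary Problems in PDEs and Particle Systems}, Springer, 2016.

\bibitem{DG} D.A. Dawson, J. G\"artner, Large deviations from the McKean--Vlasov limit for weakly interacting diffusions, {\it Stochastics} 20 (1987), 247--308.

\bibitem{DFPS} A. De Masi, P.A. Ferrari, E. Presutti, N. Soprano-Loto, Hydrodynamics of the $N$-BBM process, in {\it Stochastic Dynamics Out of Equilibrium}, Springer, 2019, 523--549.

\bibitem{DSVZ} A. Dembo, M. Shkolnikov, S.R.S. Varadhan, O. Zeitouni, Large deviations for diffusions interacting through their ranks, {\it Comm. Pure Appl. Math.} 69 (2016), 1259--1313.

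\bibitem{EJ} E. Ekstr\"om, S. Janson, The inverse first-passage problem and optimal stopping, arXiv:1508.07827.

\bibitem{FK} J. Feng, T.G. Kurtz, {\it Large Deviations for Stochastic Processes}, Amer. Math. Soc., 2006.

\bibitem{Fi} A. Figalli, Existence and uniqueness of martingale solutions for SDEs with rough or degenerate coefficients, {\it J. Funct. Anal.} 254 (2008), 109--153.

\bibitem{JLV} G. Jona-Lasinio, C. Landim, M.E. Vares, Large deviations for a reaction diffusion model, {\it Probab. Theory Related Fields} 97 (1993), 339--361.

\bibitem{KOV} C. Kipnis, S. Olla, S.R.S. Varadhan, Hydrodynamics and large deviation for simple exclusion processes, {\it Comm. Pure Appl. Math.} 42 (1989), 115--137.

\bibitem{Lo} R.M. Loynes, Stopping times on Brownian motion: some properties of Root's construction, {\it Z. Wahrsch. Verw. Gebiete} 16 (1970), 211--218.

\bibitem{Ma} P. Maillard, Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection, {\it Probab. Theory Related Fields} 166 (2016), 1061--1173.

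\bibitem{MS} B. Meerson, P. Sasorov, Persistent fluctuations of the swarm size of Brownian bees, arXiv:2012.12096.

\bibitem{SVS} P. Sasorov, A. Vilenkin, N.R. Smith, Probabilities of moderately atypical fluctuations of the size of a swarm of Brownian bees, arXiv:2209.07217.

\bibitem{Tr} D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, {\it Electron. J. Probab.} 21 (2016), no.~22.

\end{thebibliography}

\end{document}
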